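\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}

\title{Frankl's conjecture on restricted differences\\ holds in a linear range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
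Given a set \(L\) of \(s\) positive integers, consider a family \(\cF\subseteq2^{[n]}\) in which \(\abs{A\setminus B}\in L\) whenever \(A\ne B\). Frankl conjectured in 1985 that \(\abs{\cF}\le\binom ns\). Ge, Xu, and Zhao recently confirmed this for \(L=[s]\), and for every other \(L\) once \(n\) is large in terms of \(L\). We prove the conjecture above a threshold which depends only on \(s\) and is optimal up to a constant factor.
\begin{enumerate}
\item If \(n\ge25s\), then \(\abs{\cF}\le\binom ns\) for every \(L\). For \(s\ge2\), equality forces \(L=[s]\) and \(\cF=\binom{[n]}{s}\) or \(\cF=\binom{[n]}{n-s}\).
\item The bound holds in the whole range \(n\ge2s-1\), except possibly when \(L\) is a union of \(O(\sqrt s\log s)\) arithmetic progressions with the same common difference.
\end{enumerate}
The proof attaches orthogonal spaces of harmonic polynomials to the levels of \(\cF\). Its main tool is a rank inequality valid for all uniform families.
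\end{abstract}

\section{Introduction}
Let \([n]=\{1,\ldots,n\}\). We call the collection \(\binom{[n]}{r}\) of \(r\)-element subsets of \([n]\) a level, and we call a family uniform if it lies in one level. By Sperner's theorem~\cite{S}, no antichain is larger than a middle level. By the theorem of Ray-Chaudhuri and Wilson~\cite{RCW75}, a uniform family with \(s\) intersection sizes has at most \(\binom ns\) members. This paper concerns a conjectured common extension of these two results.

For a set \(L\) of \(s\ge1\) positive integers, we say that \(\cF\subseteq2^{[n]}\) is \(L\)-differencing when all the numbers \(\abs{A\setminus B}\), with \(A,B\in\cF\) distinct, belong to \(L\). Frankl~\cite{F85} bounded the size of such a family by \(\sum_{i=0}^s\binom ni\) and proposed \(\binom ns\) as the correct bound. For \(n=2s-2\) the middle level is \([s]\)-differencing and exceeds this bound, so we state the conjecture from the next value of \(n\) onwards.

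\begin{conj}[\cite{F85}]\label{conj:frankl}
If \(\abs L=s\) and \(n\ge2s-1\), then an \(L\)-differencing family in \(2^{[n]}\) has at most \(\binom ns\) members.
\end{conj}

Liu and Liu lowered the general bound to \(\sum_{i=0}^s\binom{n-1}{i}\); see Xu and Yip~\cite{XuYip} for this result and for versions modulo prime powers. The case \(L=[s]\) was proved for large \(n\) by Frankl~\cite{F17} and by Gao, Liu, and Xu~\cite{GLX23}. The work closest to ours is that of Ge, Xu, and Zhao~\cite{GXZ26}. They settled the case \(L=[s]\) for all \(n\ge2s-1\), and obtained the bound \((\frac{s}{s+1}+o_L(1))\binom ns\) for each fixed \(L\ne[s]\). This gives Conjecture~\ref{conj:frankl} beyond a threshold which depends on the elements of \(L\).

Our main result replaces that threshold by a linear function of \(s\). In particular, both \(s\) and the elements of \(L\) may be proportional to \(n\).

\begin{theorem}\label{thm:main}
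Let \(L\) be any set of \(s\) positive integers, let \(n\ge25s\), and let \(\cF\subseteq2^{[n]}\) be \(L\)-differencing. Then
\[
\abs{\cF}\le\binom ns,
\]
and the inequality is strict unless \(\cF\) is uniform. For \(s\ge2\), equality holds if and only if \(L=[s]\) and \(\cF\) is \(\binom{[n]}{s}\) or \(\binom{[n]}{n-s}\).
\end{theorem}

For \(s=1\), every symmetric design also attains equality.

The constant \(25\) can be lowered when \(L\) has little additive structure. Let \(q(L)\) be the least number of arithmetic progressions, all with the same common difference, whose union is \(L\).

\begin{theorem}\label{thm:range}
Let \(L\) be a set of \(s\) positive integers, and let \(\cF\subseteq2^{[n]}\) be \(L\)-differencing. Then \(\abs{\cF}\le\binom ns\) in each of the following cases.
\begin{enumerate}
\item \(n\ge(2+\varepsilon)s\) and \(q(L)\ge\frac{16}{\varepsilon}\ln\frac8\varepsilon\) for some \(0<\varepsilon\le1\).
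\item \(n\ge2s-1\) and \(q(L)\ge8\sqrt s\,\ln(64s)\).
\end{enumerate}
\end{theorem}

We do not prove Conjecture~\ref{conj:frankl} in full. What remains open is the range \(2s+2\le n<25s\), for those \(L\ne[s]\) for which \(q(L)\) is too small for Theorem~\ref{thm:range}.

As a complement, we note that a short argument gives the best possible constant in the asymptotic theorem of~\cite{GXZ26}.

\begin{theorem}\label{thm:constant}
Fix a set \(L\ne[s]\) of \(s\) positive integers. An \(L\)-differencing family in \(2^{[n]}\) has at most \(\frac1{s+1}\binom ns+O_L(n^{s-1})\) members. The constant \(\frac1{s+1}\) is attained for \(L=\{2,\ldots,s+1\}\).
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
Throughout this section \(n>2s\). We shall write the size of each level of \(\cF\) as a sum of dimensions of spaces of harmonic polynomials, one space for each degree \(k\le s\). In degree \(s\), the spaces coming from different levels are orthogonal, and together they miss some proportion \(\eta\) of all harmonic polynomials. In low degrees they may overlap. We show that the overlap is also proportional to \(\eta\), and is too small to make up for the loss in degree \(s\).

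\subsection{Harmonic polynomials}
Let \(X\subseteq[n]\) have size \(m\). Write \(x_T=\prod_{j\in T}x_j\), and let \(\cV_k(X)\) be the real span of the monomials \(x_T\) with \(T\in\binom Xk\). We give it the inner product in which these monomials are orthonormal. The value of a polynomial \(g\) at the characteristic vector of \(A\) is denoted by \(g(A)\). Put \(\partial_j=\partial/\partial x_j\) and \(D=\sum_{j\in X}\partial_j\). The adjoint of \(D\) is given by \(Ux_T=\sum_{j\in X\setminus T}x_{T\cup\{j\}}\). For \(g\in\cV_k(X)\) and \(A\subseteq X\), we have
\begin{equation}\label{eq:updown}
(DU-UD)g=(m-2k)g,\qquad (Ug)(A)=(\abs A-k)g(A).
\end{equation}
The space of harmonic polynomials of degree \(k\) is \(\cH_k(X)=\cV_k(X)\cap\ker D\). We use the following standard facts; see~\cite{Delsarte78,Filmus16,FM19}, and~\cite{Gottlieb66} for the last one.

\begin{fact}\label{fact:slice}
Let \(\cP_k\) be the space of functions on \(\binom Xr\) given by polynomials of degree at most \(k\), with \(\cP_{-1}=0\).
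\begin{enumerate}
\item For \(k\le m/2\), the space \(\cH_k(X)\) is an irreducible module for the symmetric group of \(X\), of dimension \(\binom mk-\binom m{k-1}\).
\item The restrictions of \(\cH_0(X),\ldots,\cH_k(X)\) to \(\binom Xr\) are pairwise orthogonal for the counting measure, and their sum is \(\cP_k\).
\item If \(k\le\min\{r,m-r\}\), then the monomials \(x_T\) with \(\abs T=k\) form a basis of \(\cP_k\). If \(k\ge\min\{r,m-r\}\), then \(\cP_k\) contains every function on \(\binom Xr\).
\end{enumerate}
\end{fact}

For \(0\le k\le s\), put \(\cH_k=\cH_k([n])\), \(d_k=\dim\cH_k\), and \(d'_k=\dim\cH_k([n-1])\). For \(k\ge1\) we have
\begin{equation}\label{eq:dims}
d_k=d'_k+d'_{k-1}=\frac{n-2k+1}{n-k+1}\binom nk,\qquad
d'_{k-1}=\frac{n-2k+2}{n-k+1}\binom{n-1}{k-1}.
\end{equation}
The density of a subspace \(W\subseteq\cH_k\) is \(\delta(W)=\dim W/d_k\). Our first lemma is a linear analogue of the local LYM inequality. Shadow inequalities for ranks were studied earlier by Keevash~\cite{Keevash08}.

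\begin{lemma}\label{lem:lym}
Let \(1\le k\le s\), and let \(W\) be a subspace of \(\cH_k\).
\begin{enumerate}
\item For some \(i\in[n]\), we have \(\dim(W\cap\ker\partial_i)\le\delta(W)d'_k\) and \(\dim\partial_iW\ge\delta(W)d'_{k-1}\).
\item If a subspace \(W'\subseteq\cH_{k-1}\) contains \(\partial_iW\) for every \(i\), then \(\delta(W')\ge\delta(W)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(P\) and \(Q_i\) be the orthogonal projections of \(\cH_k\) onto \(W\) and onto \(\cH_k\cap\ker\partial_i=\cH_k([n]\setminus\{i\})\). The self-adjoint operator \(\frac1n\sum_iQ_i\) commutes with all permutations. By irreducibility it is a scalar, and its trace shows that the scalar is \(d'_k/d_k\). Hence
\[
\frac1n\sum_i\dim(W\cap\ker\partial_i)\le\frac1n\sum_i\operatorname{tr}(PQ_i)=\delta(W)d'_k.
\]
This inequality also holds in degree zero. By rank and nullity it gives the first assertion, and shows that the average of \(\dim\partial_iW\) is at least \(\delta(W)d'_{k-1}\). Since \(\partial_iW\subseteq W'\cap\ker\partial_i\), the same inequality for \(W'\) bounds this average from above by \(\delta(W')d'_{k-1}\).
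\end{proof}

Now let \(\cA\subseteq\binom Xr\). Write \(h_k(\cA)\) for the dimension of the restriction of \(\cP_k\) to \(\cA\), and put
\[
R_k(\cA)=\Big\{\lambda\in\R^{\cA}:\sum_{A\in\cA}\lambda_Ag(A)=0\text{ whenever }\deg g<k\Big\}.
\]
These vectors are the null \((k-1)\)-designs supported on \(\cA\); see~\cite{FP83}. We have \(\dim R_k(\cA)=\abs{\cA}-h_{k-1}(\cA)\). For \(\lambda\in\R^{\cA}\), define
\[
M_k\lambda=\sum_{A\in\cA}\lambda_A\sum_{T\in\binom Ak}x_T,\qquad\text{and put}\qquad Y_k(\cA)=M_kR_k(\cA).
\]
For \(g\in\cV_k(X)\) and \(B\subseteq X\), the definition gives
\begin{equation}\label{eq:moment}
\ip{M_k\lambda}{g}=\sum_{A\in\cA}\lambda_Ag(A),\qquad
(M_k\lambda)(B)=\sum_{A\in\cA}\lambda_A\binom{\abs{A\cap B}}{k}.
\end{equation}
Since \(DM_k\lambda=(r-k+1)M_{k-1}\lambda\), we have \(Y_k(\cA)\subseteq\cH_k(X)\). The kernel of \(M_k\) on \(R_k(\cA)\) is \(R_{k+1}(\cA)\), so
\begin{equation}\label{eq:hilbert}
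\dim Y_k(\cA)=h_k(\cA)-h_{k-1}(\cA).
\end{equation}

\begin{lemma}\label{lem:vanish}
Let \(\lambda\in R_k(\cA)\) and \(B\subseteq X\). If \(\abs{A\cap B}\) takes at most \(k\) values as \(A\) runs over \(\cA\), then \((M_j\lambda)(B)=0\) for every \(j\).
\end{lemma}

\begin{proof}
On these values, \(\binom zj\) agrees with a polynomial in \(z\) of degree less than \(k\). As \(\abs{A\cap B}\) is linear in the characteristic vector of \(A\), the second sum in \eqref{eq:moment} is zero.
\end{proof}

When \(\cA\subseteq\binom{[n]}r\) and a coordinate \(i\) has been fixed, we write
\[
\cA^0=\{A\in\cA:i\notin A\},\qquad \cA^1=\{A\setminus\{i\}:i\in A\in\cA\}.
\]
These are uniform families on \([n]\setminus\{i\}\). A vector \(\lambda\in\R^{\cA}\) splits accordingly into \(\lambda^0\) and \(\lambda^1\).

\begin{lemma}\label{lem:split}
Let \(k\ge1\) and \(\lambda\in R_k(\cA)\). Then \(\lambda^b\in R_{k-1}(\cA^b)\) for \(b=0,1\), and
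\[
\partial_iM_k\lambda=M_{k-1}\lambda^1=-M_{k-1}\lambda^0.
\]
The kernel of \(\partial_iM_k\) on \(R_k(\cA)\) is \(R_k(\cA^0)\oplus R_k(\cA^1)\), and
\[
\partial_iY_k(\cA)\subseteq Y_{k-1}(\cA^0)\cap Y_{k-1}(\cA^1)\subseteq Y_{k-1}(\cA).
\]
\end{lemma}

\begin{proof}
For the first assertion, test \(\lambda\) against \((1-x_i)g\) and \(x_ig\) with \(\deg g<k-1\). Next let \(T\) be a \((k-1)\)-set avoiding \(i\). The coefficient of \(x_T\) in both \(\partial_iM_k\lambda\) and \(M_{k-1}\lambda^1\) is \(\sum_{A\supseteq T\cup\{i\}}\lambda_A\). Adding its coefficient in \(M_{k-1}\lambda^0\) gives \(\sum_{A\supseteq T}\lambda_A=0\). This proves the identity, from which the description of the kernel and the first inclusion follow. Finally, extension by zero shows that \(Y_{k-1}(\cA^0)\subseteq Y_{k-1}(\cA)\).
\end{proof}

Lemmas~\ref{lem:lym} and~\ref{lem:split} show that, for any uniform families \(\cA_1,\ldots,\cA_p\) on \([n]\),
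\begin{equation}\label{eq:monotone}
\delta\big(Y_k(\cA_1)+\cdots+Y_k(\cA_p)\big)\text{ is nonincreasing in }k\text{ for }0\le k\le s.
\end{equation}

\subsection{A rank inequality}
We shall bound \(h_k(\cA)\), which involves all degrees up to \(k\), using only degrees \(k\) and \(k+1\). The first step is to show that multiplying a space of polynomials by the variables enlarges it.

\begin{lemma}\label{lem:expand}
Let \(\abs X=m\) and \(1\le k\le\min\{r,m-r\}\). Let \(W\subseteq\cP_{k-1}\) be a space of functions on \(\binom Xr\), and put \(W^+=\sum_{j\in X}x_jW\). Then
\[
k\dim W^+\ge(m-k+1)\dim W.
\]
\end{lemma}

\begin{proof}
We estimate \(\sum_j\dim x_jW\) in two ways. The \(r\)-sets containing \(j\) form a copy of \(\binom{X\setminus\{j\}}{r-1}\), on which Fact~\ref{fact:slice}(3) provides a basis in degree \(k-1\).

By complementation, the products \(\bar x_S=\prod_{a\in S}(1-x_a)\) with \(\abs S=k-1\) form a basis of \(\cP_{k-1}\). Choose a family \(\cG\) of \(\dim W\) such sets \(S\), so that \(W\) projects bijectively onto the corresponding coordinates. Multiplication by \(x_j\) kills the \(\bar x_S\) with \(j\in S\) and keeps the others linearly independent. Thus \(\dim x_jW\ge\abs{\{S\in\cG:j\notin S\}}\), and
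\[
\sum_j\dim x_jW\ge(m-k+1)\dim W.
\]

In the same way, choose a family \(\cG^+\) of \(\dim W^+\) sets of size \(k\), so that \(W^+\) projects bijectively onto the corresponding coordinates in the basis \((x_T)\) of \(\cP_k\). The space \(x_jW\) lies in the span of the \(x_T\) with \(j\in T\). Hence \(\dim x_jW\le\abs{\{T\in\cG^+:j\in T\}}\), and \(\sum_j\dim x_jW\le k\dim W^+\).
\end{proof}

For \(\cA\subseteq\binom{[n]}r\), let \(\varrho_k(\cA)\) be the dimension of the restriction of \(\cH_k\) to \(\cA\), divided by \(d_k\). Thus \(\varrho_k(\cA)\le1-\delta(W)\) whenever a subspace \(W\subseteq\cH_k\) vanishes on \(\cA\).

\begin{prop}\label{prop:rank}
If \(\cA\subseteq\binom{[n]}r\) and \(1\le k\le\min\{r,n-r,s-1\}\), then
\[
h_k(\cA)\le\big(2\varrho_k(\cA)-\delta(Y_{k+1}(\cA))\big)\binom nk.
\]
\end{prop}

\begin{proof}
Put \(\varrho=\varrho_k(\cA)\) and \(\alpha=\delta(Y_{k+1}(\cA))\). By \eqref{eq:moment}, a polynomial \(M_k\lambda\) which vanishes on \(\cA\) is orthogonal to itself. So \(Y_k(\cA)\) restricts injectively to \(\cA\), and \eqref{eq:monotone} gives \(\varrho\ge\alpha\).

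By Lemma~\ref{lem:lym}, we may fix \(i\) such that \(z=\dim\partial_iY_{k+1}(\cA)\) is at least \(\alpha d'_k\). Put \(X=[n]\setminus\{i\}\). Lemma~\ref{lem:split} gives \(\dim R_{k+1}(\cA)=z+\dim R_{k+1}(\cA^0)+\dim R_{k+1}(\cA^1)\) and \(\dim Y_k(\cA^b)\ge z\). In other words,
\begin{equation}\label{eq:links}
h_k(\cA)=h_k(\cA^0)+h_k(\cA^1)-z,\qquad h_{k-1}(\cA^b)\le h_k(\cA^b)-z.
\end{equation}

\begin{claim}\label{clm:link}
For \(b\in\{0,1\}\) and \(\cB=\cA^b\), we have
\[
\binom{n-1}{k-1}\big(h_k(\cB)-\varrho d_k\big)\le\binom{n-1}{k-2}h_{k-1}(\cB).
\]
\end{claim}

\begin{poc}
Let \(U\) be the operator on \(X\). For \(g\in\cH_{k-1}(X)\), equation \eqref{eq:updown} shows that \((n-2k+1)x_ig-Ug\) belongs to \(\cH_k\). This polynomial equals \(-(r-k+1)g\) on the \(r\)-sets avoiding \(i\), and \((n-r-k+1)g\) on the \(r\)-sets containing \(i\). Both factors are nonzero. Since also \(\cH_k(X)\subseteq\cH_k\), the restriction of \(\cH_{k-1}(X)+\cH_k(X)\) to \(\cB\) has dimension at most \(\varrho d_k\).

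View \(\R^{\cB}\) as the space of functions on \(\binom X{r-b}\) supported on \(\cB\). Its orthogonal projection onto any space of functions has the same dimension as the restriction of that space to \(\cB\). In particular, if \(\pi_j\) is the orthogonal projection onto \(\cP_j\), then \(\dim\pi_j\R^{\cB}=h_j(\cB)\). By Fact~\ref{fact:slice}(2), the orthogonal complement of \(\cP_{k-2}\) in \(\cP_k\) is given by \(\cH_{k-1}(X)+\cH_k(X)\). Therefore
\[
W=\pi_k\R^{\cB}\cap\cP_{k-2}\qquad\text{satisfies}\qquad\dim W\ge h_k(\cB)-\varrho d_k.
\]
If \(k=1\), then \(W=0\) and the claim follows.

Let \(k\ge2\), and take \(p=\pi_k\lambda\in W\) with \(\lambda\in\R^{\cB}\). As \(\lambda-p\) is orthogonal to \(\cP_k\), the function \(x_j(\lambda-p)\) is orthogonal to \(\cP_{k-1}\) for every \(j\in X\). Moreover \(x_jp\in\cP_{k-1}\), so \(x_jp=\pi_{k-1}(x_j\lambda)\). The function \(x_j\lambda\) is again supported on \(\cB\). Thus \(W^+\subseteq\pi_{k-1}\R^{\cB}\), and \(\dim W^+\le h_{k-1}(\cB)\). Since \(k-1\le\min\{r-b,n-1-r+b\}\), Lemma~\ref{lem:expand} applies with \(k-1\) in place of \(k\) and gives the claim.
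\end{poc}

Put \(\kappa=\binom{n-1}{k-1}/d'_{k-1}\ge1\). Substituting the inequality in \eqref{eq:links} into Claim~\ref{clm:link} and rearranging, we obtain \(h_k(\cA^b)-z\le\kappa(\varrho d_k-z)\). Hence
\[
h_k(\cA)\le z+2\kappa(\varrho d_k-z).
\]
The right side decreases in \(z\), so we may replace \(z\) by \(\alpha d'_k\). This gives
\[
h_k(\cA)\le\alpha(d'_k+2\kappa d'_{k-1})+2\kappa d_k(\varrho-\alpha).
\]
Here \(d'_k+2\kappa d'_{k-1}=\binom nk\), and \(\kappa d_k\le\binom nk\) by \eqref{eq:dims}. As \(\varrho\ge\alpha\), the proposition follows.
\end{proof}

\subsection{Sharp upper bound}
Uniform families are covered by the Ray-Chaudhuri--Wilson theorem. In this subsection we therefore assume that \(\cF\) is \(L\)-differencing and not uniform. Put \(\cF_r=\cF\cap\binom{[n]}r\), and let \(K\) be the set of sizes occurring in \(\cF\). Then \(\abs K\ge2\), and \(K\subseteq[n-1]\) because \(\cF\) is an antichain.

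For a positive integer \(\Delta\), put \(c(\Delta)=\abs{L\setminus(L+\Delta)}\). This is the number of maximal progressions with difference \(\Delta\) in \(L\), so \(q=q(L)\) is the minimum of \(c\). If \(A,B\in\cF\) and \(\abs B=\abs A+\Delta\), then
\begin{equation}\label{eq:cross}
\abs{B\setminus A}=\abs{A\setminus B}+\Delta\in L\cap(L+\Delta).
\end{equation}
The set on the right has \(s-c(\Delta)\) elements. Hence \(c(\abs{r-r'})\le s-1\) for distinct \(r,r'\in K\), and \(1\le q\le s-1\).

For \(1\le u\le s-1\), let \(e_u\) be the number of \(\Delta\) with \(c(\Delta)=u\), and put \(m_u=e_1+\cdots+e_u\). If \(c(\Delta)\le u\), then one of the \(u+1\) smallest elements of \(L\) lies in \(L+\Delta\), so \(\Delta\) is a difference of two of these elements. Thus
\begin{equation}\label{eq:mu}
e_u\le m_u\le\binom{u+1}{2}.
\end{equation}

\begin{prop}\label{prop:criterion}
Put \(\xi=\frac{s}{n-s+1}\) and
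\[
\Theta=(4+8e_q)\xi^q+(1+\xi)\sum_{u=q+1}^{s-1}(8e_u+m_{u-1}+1)\xi^{u-1}.
\]
If \(\Theta<1-\xi\), then \(\abs{\cF}<\binom ns\).
\end{prop}

\begin{proof}
Write \(Y_k^r=Y_k(\cF_r)\) and \(t=s-q\), so that \(1\le t\le s-1\). As in~\cite{F85}, the polynomial \(\prod_{\ell\in L}(\abs A-\sum_{j\in A}x_j-\ell)\) vanishes at every member of \(\cF\) except \(A\). Hence \(h_s(\cF_r)=\abs{\cF_r}\), and \eqref{eq:hilbert} gives
\begin{equation}\label{eq:total}
\abs{\cF}=\sum_{r\in K}\sum_{k=0}^s\dim Y_k^r.
\end{equation}

\begin{claim}\label{clm:orth}
Let \(r,r'\in K\) be distinct, and let \(k\ge\min\{s-c(\abs{r-r'}),r,n-r\}\). Then \(Y_k^{r'}\) vanishes on \(\cF_r\) and is orthogonal to \(Y_k^r\).
\end{claim}

\begin{poc}
Fix \(B\in\cF_r\) and let \(A\) run over \(\cF_{r'}\). Each of \(\abs{A\cap B}\), \(\abs{A\setminus B}\), and \(\abs{B\setminus A}\) determines the other two. We have \eqref{eq:cross}, as well as \(1\le\abs{B\setminus A}\le r\) and \(1\le\abs{A\setminus B}\le n-r\). So \(\abs{A\cap B}\) takes at most \(k\) values. Lemma~\ref{lem:vanish} gives the vanishing, and \eqref{eq:moment} then gives the orthogonality.
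\end{poc}

In particular, for each \(k\ge t\) the spaces \(Y_k^r\), \(r\in K\), are pairwise orthogonal. Define
\[
\alpha_r=\delta(Y_s^r),\qquad\eta=1-\sum_{r\in K}\alpha_r\ge0,\qquad\gamma=\frac ns\,\eta.
\]

\begin{claim}\label{clm:level}
For every \(r\in K\), we have \(h_t(\cF_r)\le(\alpha_r+2\eta)\binom nt\). Moreover, \(\eta>0\).
\end{claim}

\begin{poc}
Put \(k=\min\{t,r,n-r\}\), so that \(h_t(\cF_r)=h_k(\cF_r)\) by Fact~\ref{fact:slice}(3). The space \(\sum_{r'\ne r}Y_k^{r'}\) vanishes on \(\cF_r\), and by \eqref{eq:monotone} its density is at least \(1-\alpha_r-\eta\). Thus \(\varrho_k(\cF_r)\le\alpha_r+\eta\). Also \(\delta(Y_{k+1}^r)\ge\alpha_r\), so Proposition~\ref{prop:rank} gives the stated bound.

On the other hand, \(\dim Y_0^r=1\), and \(\dim Y_j^r\ge\alpha_rd_j\) for \(1\le j\le t\). Hence \(h_t(\cF_r)\ge\alpha_r\binom nt+1-\alpha_r\). If \(\eta=0\), the two bounds force \(\alpha_r=1\) for every \(r\in K\), which is impossible as \(\abs K\ge2\).
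\end{poc}

Claim~\ref{clm:level} costs \(2\eta\binom nt\) for each level, so we can afford to use it only a few times. The next claim shows that two levels carry nearly everything when \(\eta\) is small. Consider the quadratic polynomial
\[
\psi(r)=\frac{(r-s)(r-s+1)}{n-2s+1}-r+\frac{s-1}{2}+\frac1s\sum_{\ell\in L}\ell.
\]
The equation \(\psi(r)=0\) is the classical formula for the sum of the intersection numbers \(r-\ell\) of a tight \(2s\)-design; see~\cite{RCW75,Xiang}. We need only that it has at most two solutions. Choose a two-element set \(K^*\subseteq K\) containing every root of \(\psi\) in \(K\), and put \(Y_k^*=\sum_{r\in K^*}Y_k^r\).

\begin{claim}\label{clm:two}
For \(0\le k\le s-1\), we have \(\delta(Y_k^*)\ge1-\gamma\).
\end{claim}

\begin{poc}
By \eqref{eq:monotone}, it is enough to treat \(k=s-1\). Using Lemma~\ref{lem:lym}, fix \(i\) with
\begin{equation}\label{eq:goodi}
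\dim(Y_{s-1}^*\cap\ker\partial_i)\le\delta(Y_{s-1}^*)d'_{s-1},
\end{equation}
and put \(X=[n]\setminus\{i\}\). For \(b\in\{0,1\}\) and \(\lambda\in R_{s-1}(\cF_r^b)\), define
\[
H\lambda=M_s\lambda-\frac{r-b-s+1}{n-2s+1}\,UM_{s-1}\lambda,
\]
where \(U\) is the operator on \(X\). Since \(M_{s-1}\lambda\in\cH_{s-1}(X)\), equation \eqref{eq:updown} shows that \(H\lambda\in\cH_s(X)\). In particular, \(H\lambda\) is orthogonal to the image of \(U\). So for \(\mu\in R_{s-1}(\cF_{r'}^{b'})\) we have
\begin{equation}\label{eq:gram}
\ip{M_s\lambda}{M_s\mu}=\ip{H\lambda}{H\mu}+\frac{(r-b-s+1)(r'-b'-s+1)}{n-2s+1}\ip{M_{s-1}\lambda}{M_{s-1}\mu}.
\end{equation}
Let
\[
E_r=HR_{s-1}(\cF_r^0)+HR_{s-1}(\cF_r^1)\subseteq\cH_s(X).
\]
If \(r\ne r'\), then by \eqref{eq:cross} at most \(s-1\) intersection sizes occur between \(\cF_r^b\) and \(\cF_{r'}^{b'}\). Lemma~\ref{lem:vanish} and \eqref{eq:moment} give \(\ip{M_j\lambda}{M_j\mu}=0\) for all \(j\). By \eqref{eq:gram}, the spaces \(E_r\) are pairwise orthogonal, and hence \(\sum_r\dim E_r\le d'_s\).

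Within one level, every intersection size between \(\cF_r^0\) and \(\cF_r^1\) is a root of
\[
\frac1{s!}\prod_{\ell\in L}(z-r+\ell)=\binom zs+\Big(\frac1s\sum_{\ell\in L}\ell-r+\frac{s-1}2\Big)\binom z{s-1}+g(z),
\]
where \(\deg g\le s-2\). Take \(\lambda\in R_{s-1}(\cF_r^0)\) and \(\mu\in R_{s-1}(\cF_r^1)\). Substitute \(z=\abs{A\cap B}\), multiply by \(\lambda_A\mu_B\), and sum over \(A\) and \(B\). The term \(g\) contributes zero, so \eqref{eq:moment} and \eqref{eq:gram} yield
\begin{equation}\label{eq:psi}
\ip{H\lambda}{H\mu}=-\psi(r)\ip{M_{s-1}\lambda}{M_{s-1}\mu}.
\end{equation}

Put \(Z_r=Y_s^r\cap\ker\partial_i\). By Lemma~\ref{lem:split}, the elements of \(Z_r\) are the sums \(H\mu^0+H\mu^1\) with \(\mu^b\in R_s(\cF_r^b)\). Therefore \(Z_r\subseteq E_r\), and
\begin{equation}\label{eq:special}
\dim Y_s^r=\dim Z_r+\dim\partial_iY_s^r\le\dim E_r+\dim\partial_iY_s^r.
\end{equation}

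We show that the last term can be dropped when \(\psi(r)\ne0\). Consider the linear map \(R_s(\cF_r)\to E_r/Z_r\) sending \(\lambda\) to the class of \(H\lambda^0\). If \(\lambda\) is in its kernel, then \(H(\lambda^0-\mu^0)=H\mu^1\) for some \(\mu^b\in R_s(\cF_r^b)\). Since \(M_{s-1}\mu^1=0\), the two sides are orthogonal by \eqref{eq:psi}, so both are zero. Now apply \eqref{eq:psi} to \(\lambda^0-\mu^0\) and \(\lambda^1\). As \(M_{s-1}\mu^0=0\), Lemma~\ref{lem:split} gives
\[
0=-\psi(r)\ip{M_{s-1}\lambda^0}{M_{s-1}\lambda^1}=\psi(r)\lVert\partial_iM_s\lambda\rVert^2.
\]
Thus the kernel of our map lies in the kernel of \(\partial_iM_s\). It follows that \(\dim(E_r/Z_r)\ge\dim\partial_iY_s^r\), that is, \(\dim Y_s^r\le\dim E_r\).

We use this for \(r\notin K^*\), and \eqref{eq:special} for \(r\in K^*\). The two spaces \(\partial_iY_s^r\subseteq Y_{s-1}^r\) with \(r\in K^*\) are orthogonal and lie in \(Y_{s-1}^*\cap\ker\partial_i\). By \eqref{eq:goodi},
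\[
(1-\eta)d_s=\sum_{r\in K}\dim Y_s^r\le d'_s+\delta(Y_{s-1}^*)d'_{s-1}.
\]
By \eqref{eq:dims}, we conclude that \(1-\delta(Y_{s-1}^*)\le\eta d_s/d'_{s-1}\le\gamma\).
\end{poc}

For \(r\in K\setminus K^*\), put \(u(r)=\min_{r^*\in K^*}c(\abs{r-r^*})\). Then \(q\le u(r)\le s-1\), and each value \(u\) is taken at most \(4e_u\) times. Call \(r\in K\) near if \(r\in K^*\) or \(u(r)=q\), and far otherwise. Let \(a\) be the sum of \(\alpha_r\) over the near sizes. We divide the terms of \eqref{eq:total} into five groups.

\begin{enumerate}
\item \emph{Terms with \(k>t\).} By orthogonality, they contribute at most
\[
d_{t+1}+\cdots+d_s-\eta d_s=\binom ns-\binom nt-\eta d_s.
\]

\item \emph{Terms with \(r\) near and \(k\le t\).} There are at most \(2+4e_q\) near sizes. By Claim~\ref{clm:level}, these terms contribute at most \((a+(4+8e_q)\eta)\binom nt\).

\item \emph{Terms with \(r\) far and \(k=t\).} The spaces \(Y_t^r\) are pairwise orthogonal, and those with \(r\) near have total density at least \(a\). The contribution is at most \((1-a)d_t\le(1-a)\binom nt\).

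\item \emph{Terms with \(r\) far and \(k\le s-u(r)\).} For a given \(r\), their sum is \(h_{s-u(r)}(\cF_r)=h_j(\cF_r)\), where \(j=\min\{s-u(r),r,n-r\}\). By Claim~\ref{clm:orth}, the space \(Y_j^*\) vanishes on \(\cF_r\), so Claim~\ref{clm:two} gives \(\varrho_j(\cF_r)\le\gamma\). Proposition~\ref{prop:rank} now gives \(h_j(\cF_r)\le2\gamma\binom n{s-u(r)}\). The contribution is at most
\[
\gamma\sum_{u=q+1}^{s-1}8e_u\binom n{s-u}.
\]

\item \emph{Terms with \(r\) far and \(k=s-u\), where \(q<u<u(r)\).} Fix \(u\), and consider the far sizes with \(u(r)>u\). Join two of them if \(c(\abs{r-r'})<u\). Each size has at most \(m_{u-1}\) smaller neighbors, so this graph has a proper coloring with \(m_{u-1}+1\) colors. Within a color class, Claim~\ref{clm:orth} shows that the spaces \(Y_k^r\) are orthogonal to each other and to \(Y_k^*\). By Claim~\ref{clm:two}, their dimensions sum to at most \(\gamma d_k\). The contribution is at most
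\[
\gamma\sum_{u=q+1}^{s-1}(m_{u-1}+1)\binom n{s-u}.
\]
\end{enumerate}

We have \(d_s=(1-\xi)\binom ns\), \(\binom n{s-u}\le\xi^u\binom ns\), and \(\gamma\xi\le(1+\xi)\eta\). Adding the five estimates gives
\[
\abs{\cF}\le\big(1-\eta(1-\xi-\Theta)\big)\binom ns.
\]
Since \(\eta>0\), the proposition follows.
\end{proof}

It remains to estimate \(\Theta\). Put \(v=u-1\) in its definition. By \eqref{eq:mu} and \(1+\xi\le2\),
\begin{equation}\label{eq:theta}
\Theta\le(4q^2+4q+4)\xi^q+\sum_{v\ge q}(9v^2+25v+18)\xi^v\le26\sum_{v\ge q}\binom{v+2}{2}\xi^v.
\end{equation}
Now let \(n\ge25s\), so that \(\xi<\frac1{24}\). If \(q\ge2\), then \eqref{eq:theta} gives
\[
\Theta\le26\left(\Big(\frac{24}{23}\Big)^3-1-\frac3{24}\right)<\frac13<1-\xi.
\]
If \(q=1\), then \(L\) is an arithmetic progression, say with difference \(\Delta_0\). For \(1\le u\le s-1\), we have \(c(\Delta)=u\) exactly when \(\Delta=u\Delta_0\). Hence \(e_u=1\), \(m_u=u\), and
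\[
\Theta\le12\xi+(1+\xi)\sum_{v\ge1}(v+9)\xi^v\le\frac12+\frac{25}{24}\cdot\frac{231}{529}<\frac{23}{24}<1-\xi.
\]
In both cases Proposition~\ref{prop:criterion} shows that a nonuniform \(L\)-differencing family has fewer than \(\binom ns\) members. This establishes the bound in Theorem~\ref{thm:main}, and shows that equality requires a uniform family.

\subsection{Extremal configurations}
The uniform equality cases are described by two known theorems. The first is due to Delsarte.

\begin{theorem}[\cite{Delsarte73}]\label{thm:delsarte}
Suppose that \(\cA\subseteq\binom{[n]}r\) has exactly \(s\) intersection sizes between distinct members, and that \(\abs{\cA}=\binom ns\). Then every polynomial of degree at most \(2s\) has the same average on \(\cA\) as on \(\binom{[n]}r\).
\end{theorem}

A \(2s\)-design on \(n\) points is tight if it has \(\binom ns\) blocks, and nontrivial if its blocks do not form a whole level. Building on a long line of earlier work, Xiang completed the classification of these designs for \(s\ge2\).

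\begin{theorem}[\cite{Xiang}]\label{thm:xiang}
For \(s\ge2\), a nontrivial tight \(2s\)-design is the Witt \(4\)-\((23,7,1)\) design or its complement.
\end{theorem}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Let \(s\ge2\), \(n\ge25s\), and \(\abs{\cF}=\binom ns\). We have shown that \(\cF\subseteq\binom{[n]}r\) for some \(r\). By the Ray-Chaudhuri--Wilson theorem, all \(s\) differences in \(L\) occur, so Theorem~\ref{thm:delsarte} applies.

Suppose that \(\cF\ne\binom{[n]}r\). The indicator function of a missing \(r\)-set then has different averages on \(\cF\) and on \(\binom{[n]}r\), so Fact~\ref{fact:slice}(3) gives \(r>2s\). Hence \(\cF\) is a nontrivial tight \(2s\)-design. This contradicts Theorem~\ref{thm:xiang}, because \(n\ge50\). Therefore \(\cF=\binom{[n]}r\), and its size forces \(r\in\{s,n-s\}\). The differences occurring in either of these levels are exactly \(1,\ldots,s\). This gives \(L=[s]\), and also proves the converse.
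\end{proof}

\section{Proof of Theorem~\ref{thm:range}}
The first case is another application of Proposition~\ref{prop:criterion}. When \(n\) is very close to \(2s\), we use instead Lubell's averaging argument~\cite{Lubell66} with two chains. Leader and Long~\cite{LL14} used averaging of a similar kind for other forbidden differences.

\begin{lemma}\label{lem:chains}
Let \(1\le\ell\le n/2\), and let \(\cF\subseteq2^{[n]}\) be an antichain with \(\abs{A\setminus B}\ne\ell\) for all \(A,B\in\cF\). Then
\[
\abs{\cF}\le\frac12\binom n{\lfloor n/2\rfloor}+\binom n{\ell-1}.
\]
\end{lemma}

\begin{proof}
Order \([n]\) uniformly at random. Let \(X_1\) and \(X_2\) be the first two blocks of \(\ell\) elements, and let \(C_j\) consist of the next \(j\) elements, where \(0\le j\le n-2\ell\). Any two of the sets \(X_a\cup C_j\) are either nested or have a difference of size \(\ell\). So at most one of them belongs to \(\cF\). Taking expectations gives
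\[
2\sum_{A\in\cF,\ \ell\le\abs A\le n-\ell}\binom n{\abs A}^{-1}\le1.
\]
Thus at most \(\frac12\binom n{\lfloor n/2\rfloor}\) members have size between \(\ell\) and \(n-\ell\). By the LYM inequality, there are at most \(\binom n{\ell-1}\) other members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Write \(q=q(L)\). In the first case we may assume that \(\cF\) is not uniform. Put \(\tau=1-\xi\), so that \(\tau\ge\varepsilon/2\) and \(q\ge\frac8\tau\ln\frac4\tau\). For \(v\ge q\) we have \(\xi^v\le\xi^{q/2}\xi^{v/2}\). Since \(1-\sqrt\xi\ge\tau/2\), inequality \eqref{eq:theta} gives
\[
\Theta\le\frac{26\,\xi^{q/2}}{(1-\sqrt\xi)^3}\le\frac{208}{\tau^3}e^{-\tau q/2}\le\frac{208}{256}\,\tau<1-\xi.
\]
Proposition~\ref{prop:criterion} therefore applies.

In the second case, the range \(n\ge2s+\sqrt s\) follows from the first case with \(\varepsilon=1/\sqrt s\), and the range \(n\le2s+1\) follows from Sperner's theorem. So let \(2s+1<n<2s+\sqrt s\). Then
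\[
\binom ns\Big/\binom n{\lfloor n/2\rfloor}=\prod_{j=s+1}^{\lfloor n/2\rfloor}\Big(1-\frac{n-2j+1}{n-j+1}\Big)\ge1-\frac{(n-2s)^2}{4s}\ge\frac34.
\]
Let \(\ell\) be the least positive integer outside \(L\). The set \(L\) consists of \([\ell-1]\) and \(s-\ell+1\) further points, so \(q\le s-\ell+2\). As \(q\ge32\sqrt s\), we have \(\ell\le s\) and
\[
\binom n{\ell-1}\Big/\binom ns\le\prod_{j=0}^{q-2}\Big(1-\frac js\Big)\le e^{-(q-1)(q-2)/(2s)}<\frac13.
\]
Lemma~\ref{lem:chains} now gives \(\abs{\cF}<(\frac23+\frac13)\binom ns\).
\end{proof}

\section{Proof of Theorem~\ref{thm:constant}}
Following Ge, Xu, and Zhao~\cite{GXZ26}, we first pass from differences to Hamming distances. We then pass from distances to intersections, an idea of Dong, Gao, Liu, Ouyang, and Zhou~\cite{DGLOZ}. The improved constant comes from the divisibility condition in the following theorem of Deza, Erd\H{o}s, and Frankl.

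\begin{theorem}[\cite{DEF78}]\label{thm:def}
Let \(0\le a_1<\cdots<a_s<k\), and let \(N\) be sufficiently large in terms of \(k\). If all intersection sizes between distinct members of \(\cA\subseteq\binom{[N]}k\) lie in \(\{a_1,\ldots,a_s\}\), then \(\abs{\cA}\le\prod_{j=1}^s\frac{N-a_j}{k-a_j}\). Moreover, there is a constant \(C_k\) such that, if \(\abs{\cA}\ge C_kN^{s-1}\), then all members of \(\cA\) contain a common \(a_1\)-set and
\[
(a_2-a_1)\mid(a_3-a_2)\mid\cdots\mid(k-a_s).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Write \(L=\{\ell_1<\cdots<\ell_s\}\), and let \(\cF\) be a nonempty \(L\)-differencing family with \(n\) large. By~\cite[Lemma~2.3]{GXZ26}, there is a family \(\cC\subseteq2^{[N]}\), with \(n\le N\le n+\ell_s\), such that \(\abs{\cC}=\abs{\cF}\) and all nonzero Hamming distances in \(\cC\) lie in \(\{2\ell:\ell\in L\}\). Taking symmetric differences with one member, we may assume that \(\varnothing\in\cC\). All members then have size at most \(2\ell_s\), and the intersection sizes within \(\cC_k=\cC\cap\binom{[N]}k\) have the form \(k-\ell\) with \(\ell\in L\).

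Call \(k\) large if \(\abs{\cC_k}>CN^{s-1}\), where \(C\) is a sufficiently large constant depending on \(L\). For such \(k\), the Ray-Chaudhuri--Wilson theorem gives \(k\ge\ell_s\), and Theorem~\ref{thm:def} gives a set \(T_k\) of size \(k-\ell_s\) contained in every member of \(\cC_k\). The members through a given point outside \(T_k\) have at most \(s-1\) intersection sizes, so there are at most \(N^{s-1}\) of them.

Suppose that \(k\ne k'\) are both large. We can choose \(A\in\cC_k\) with \(A\setminus T_k\) disjoint from \(T_{k'}\), and then \(B\in\cC_{k'}\) with \(B\setminus T_{k'}\) disjoint from \(A\). This gives \(\abs{A\triangle B}=2\ell_s+\abs{T_k\triangle T_{k'}}>2\ell_s\), a contradiction. Hence at most one \(k\) is large, and the other levels contribute \(O_L(n^{s-1})\) members.

If \(k\) is large, then the divisibility condition shows that every gap \(\ell_{j+1}-\ell_j\) divides \(\ell_1\). Since \(L\ne[s]\), it follows that \(\ell_1\ge2\), and so
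\[
\abs{\cC_k}\le\frac{N^s}{\ell_1\cdots\ell_s}\le\frac{N^s}{(s+1)!}=\frac1{s+1}\binom ns+O_L(n^{s-1}).
\]

For sharpness, partition \(\binom{[n]}{s+1}\) according to the sum of the elements modulo \(n\). Each part is \(\{2,\ldots,s+1\}\)-differencing, and some part has at least \(\frac1n\binom n{s+1}=\frac{n-s}{n(s+1)}\binom ns\) members.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Delsarte73} P.~Delsarte. An algebraic approach to the association schemes of coding theory. \emph{Philips Res. Rep. Suppl.}, 10, 1973.
\bibitem{Delsarte78} P.~Delsarte. Hahn polynomials, discrete harmonics, and \(t\)-designs. \emph{SIAM J. Appl. Math.}, 34:157--166, 1978.
\bibitem{DEF78} M.~Deza, P.~Erd\H{o}s, and P.~Frankl. Intersection properties of systems of finite sets. \emph{Proc. London Math. Soc. (3)}, 36:369--384, 1978.
\bibitem{DGLOZ} Z.~Dong, J.~Gao, H.~Liu, M.~Ouyang, and Q.~Zhou. Set families: restricted distances via restricted intersections. arXiv preprint.
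\bibitem{Filmus16} Y.~Filmus. Orthogonal basis for functions over a slice of the Boolean hypercube. arXiv:1406.0142.
\bibitem{FM19} Y.~Filmus and E.~Mossel. Harmonicity and invariance on slices of the Boolean cube. arXiv:1507.02713.
\bibitem{F85} P.~Frankl. Bounding the size of a family knowing the cardinality of differences. \emph{Studia Sci. Math. Hungar.}, 20:33--36, 1985.
\bibitem{F17} P.~Frankl. Antichains of fixed diameter. \emph{Mosc. J. Comb. Number Theory}, 7, 2017.
\bibitem{FP83} P.~Frankl and J.~Pach. On the number of sets in a null \(t\)-design. \emph{European J. Combin.}, 4:21--23, 1983.
\bibitem{GLX23} J.~Gao, H.~Liu, and Z.~Xu. Stability through non-shadows. arXiv:2212.07821.
\bibitem{GXZ26} G.~Ge, Z.~Xu, and X.~Zhao. Largest Sperner families with restricted differences. arXiv:2607.22298.
\bibitem{Gottlieb66} D.~H.~Gottlieb. A certain class of incidence matrices. \emph{Proc. Amer. Math. Soc.}, 17:1233--1237, 1966.
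\bibitem{Keevash08} P.~Keevash. Shadows and intersections: stability and new proofs. arXiv:0806.2023.
\bibitem{LL14} I.~Leader and E.~Long. Tilted Sperner families. arXiv:1101.4151.
\bibitem{Lubell66} D.~Lubell. A short proof of Sperner's lemma. \emph{J. Combin. Theory}, 1:299, 1966.
\bibitem{RCW75} D.~K.~Ray-Chaudhuri and R.~M.~Wilson. On \(t\)-designs. \emph{Osaka J. Math.}, 12:737--744, 1975.
\bibitem{S} E.~Sperner. Ein Satz \"uber Untermengen einer endlichen Menge. \emph{Math. Z.}, 27:544--548, 1928.
\bibitem{Xiang} Z.~Xiang. Classification of tight \(2s\)-designs with \(s\ge2\). arXiv:2312.14778.
\bibitem{XuYip} Z.~Xu and C.~H.~Yip. Sperner systems with restricted differences. arXiv:2210.02409.
\end{thebibliography}
\end{document}
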